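\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{ex}{Example}

\newcommand{\Cb}{\mathcal{C}}
\newcommand{\Ht}{\mathcal{H}}
\newcommand{\Bt}{\mathcal{B}}
\newcommand{\lo}{\lambda\omega}
\newcommand{\Ho}{\mathcal{H}\omega}
\newcommand{\I}{\mathrm{I}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Is}[1]{\,\mathrm{I}^{\sim #1}}
\newcommand{\red}{\twoheadrightarrow}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\tup}[1]{\langle #1\rangle}

\begin{document}

\title[The range property and the $\omega$-rule]{Failure of the range property in the $\lambda$-calculus with the $\omega$-rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
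The range property fails for $\lo$, the $\lambda$-calculus with the $\omega$-rule: for every $n\geqslant 1$ some combinator takes exactly $n$ values. More precisely, the kernels of combinators in $\lo$ are exactly the $\Pi^1_1$ equivalence relations containing $\lo$. The range property also fails for every theory between $\Ht$ and $\Ho$.
\end{abstract}

\maketitle

\section{Introduction}

The background for this paper is the untyped $\lambda$-calculus as presented in~\cite{Bar84}. Later developments are surveyed in~\cite{BM22}.

A \emph{combinator} is a closed term. Each combinator acts as a function on the set $\Cb$ of all combinators. The \emph{$\omega$-rule} identifies two terms when they act in the same way: from $MZ=NZ$ for all $Z\in\Cb$, infer $M=N$. Adding this rule to $\beta$-conversion gives the theory $\lo$, which is strictly stronger than $\beta\eta$-conversion~\cite{Plo74}. Adding it to the theory $\Ht$, which identifies the unsolvable terms, gives $\Ho$.

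A theory has the \emph{range property} if, modulo that theory, every combinator takes either one value or infinitely many values on $\Cb$. B\"ohm~\cite{Boh68}, who deals only with convertibility, conjectured the property in that case, and Myhill and Barendregt proved it. It holds for every recursively enumerable theory, and for every theory between the equality $\Bt$ of B\"ohm trees and the maximal sensible theory $\Ht^*$; see \cite[\S20.2]{Bar84} and~\cite{Bar93}. Barendregt conjectured it for $\Ht$. The analogue for combinatory logic is true~\cite{IS11}, but Polonsky~\cite{Pol12} refuted the conjecture itself; see also~\cite{DN14}.

Neither positive result applies to $\lo$ or $\Ho$: these theories do not contain $\Bt$, and they are $\Pi^1_1$-complete~\cite{IS06,IS09}. Polonsky's construction depends on identifying the unsolvable terms, which $\lo$ does not do. To our knowledge the question has remained open for both theories.

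Corollary~\ref{cor:1} settles it for $\lo$. Every positive integer is the number of values of some combinator.

This is a special case of Theorem~\ref{thm:1}, which describes all the ways in which a combinator can partition its arguments in $\lo$. The only restriction is one of logical complexity. The closest earlier result is Statman's realization of recursively enumerable partitions under $\beta$-conversion~\cite{Sta99}. Corollary~\ref{cor:2} draws a second consequence: a property of combinators that respects $\lo$ can be tested by a combinator with two values exactly when it is hyperarithmetical.

Theorem~\ref{thm:2} settles the question for $\Ho$, and with the same combinator for every theory between $\Ht$ and $\Ho$. Polonsky already obtains all finite sizes for $\Ht$, and extends his construction to some other sensible theories. The point of Theorem~\ref{thm:2} is that the values stay distinct under the $\omega$-rule. Corollary~\ref{cor:3} then decides the range property for all the theories in Barendregt's diagram \cite[17.4.16]{Bar84}.

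The idea that we take from B\"ohm~\cite{Boh68} is to examine a term by supplying arguments until the part of interest comes to the head. He uses it to expose a difference between normal forms. We use it to expose an application of the $\omega$-rule: at the head, with a closed argument, the conclusion of the rule can be replaced by one of its premises. His separation theorem then shows that the normal forms which drive our constructions are unaffected by the rule. His way of exploiting unequal numbers of arguments reappears in Lemma~\ref{lem:filter}.

We leave one question open. Does any theory between $\lo$ and $\Ho$ have the range property?

\section{Syntactic notations}

The symbol $\equiv$ denotes identity of terms up to the names of bound variables. We put $\I\equiv\lambda x.x$, $\K\equiv\lambda xy.x$ and $\Omega\equiv(\lambda x.xx)(\lambda x.xx)$, and write $\num n$ for the Church numeral. Further,
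\[
M\circ N\equiv\lambda x.M(Nx),\qquad
\tup{M_1,\ldots,M_m}\equiv\lambda z.zM_1\cdots M_m ,
\]
with $x$ and $z$ fresh. The term $A^aB$ is $A(\cdots(AB)\cdots)$ with $a$ copies of $A$. The term $M\Is{k}$ is $M\,\I\cdots\I$ with $k$ arguments. Terms are identified with their codes when we speak of computability.

A \emph{theory} $T$ is an equivalence relation $=_T$ on terms that contains $\beta$-conversion and is compatible with application and abstraction. In any theory, two tuples of the same length are equal if and only if their components are equal. The theory $\lo$ is the least one closed under the $\omega$-rule, and $\Ho$ is the least such theory containing $\Ht$. Both contain $\eta$-conversion. The \emph{kernel} of $F\in\Cb$ in $T$ is
\[
\ker_T F=\{(X,Y)\in\Cb\times\Cb : FX=_T FY\}.
\]
The \emph{number of values} of $F$ in $T$ is the number of classes of its kernel.

An \emph{$\Omega$-step} replaces an unsolvable subterm other than $\Omega$ by $\Omega$. A \emph{weak head step} has the form
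\[
(\lambda x.B)M_1M_2\cdots M_s\to_w B[x:=M_1]\,M_2\cdots M_s .
\]
We use the following published results.

\begin{enumerate}[(F1)]
\item From an index of a computable sequence of combinators $P_0,P_1,\ldots$ one can compute a combinator $\Pi$ with $\Pi\,\num n=_\beta P_n$ for all $n$. Every partial computable function is defined on the numerals by a combinator that returns an unsolvable term where the function is undefined \cite[Chapter~8]{Bar84}.
\item The reductions $\beta\eta$ and $\beta\eta\Omega$ are Church--Rosser, and they generate the theories $\lambda\eta$ and $\Ht\eta$. In both, the $\eta$-steps can be postponed to the end of a reduction. In a $\beta\Omega$-reduction the $\Omega$-steps can be postponed to the end \cite[\S\S3.3, 15.1, 15.2, 16.1]{Bar84}.
\item If $M\red_\beta N_0N_1\cdots N_r$, then $M\red_w M_0M_1\cdots M_r$ with $M_i\red_\beta N_i$ for all $i$. This is a form of the standardization theorem \cite[\S11.4]{Bar84}.
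\item Morris's theory $\Ht^+$ equates $M$ and $N$ when, for every context $C[\ ]$, the term $C[M]$ has a normal form if and only if $C[N]$ has one. It contains $\Ht$ and is closed under the $\omega$-rule \cite{BMPR16,IMP19}.
\item No consistent theory equates two distinct closed $\beta\eta$-normal forms~\cite{Boh68}.
\item The relation $=_{\lo}$ on $\Cb$ is $\Pi^1_1$-complete under many-one reductions~\cite{IS09}.
\end{enumerate}

Our main result is the following.

\begin{theorem}\label{thm:1}
For a relation $R\subseteq\Cb\times\Cb$ the following are equivalent:
\begin{enumerate}
\item $R=\ker_{\lo}F$ for some combinator $F$;
\item $R$ is a $\Pi^1_1$ equivalence relation, and $X=_{\lo}Y$ implies $X\mathrel{R}Y$.
\end{enumerate}
\end{theorem}

The failure of the range property is a particular case.

\begin{corollary}\label{cor:1}
For every $n\geqslant1$ there is a combinator with exactly $n$ values in $\lo$.
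\end{corollary}

To deduce the corollary, divide $\Cb$ into the $n-1$ sets $\{X:X=_{\beta\eta}\num i\}$, where $0\leqslant i<n-1$, and the set of all remaining combinators. The last set contains $\Omega$. By Lemma~\ref{lem:nf} below, all $n$ sets are closed under $=_{\lo}$. The corresponding equivalence relation is a Boolean combination of recursively enumerable relations, so Theorem~\ref{thm:1} applies. We shall see that this case does not need (F6).

\section{Proof method of Theorem~\ref{thm:1}}

The main difficulty is to prove that an equation does \emph{not} follow from the $\omega$-rule. We do this for one family of terms, and build everything else from that family.

A term $[A;B]$ is introduced which runs through the orbit $B,AB,A(AB),\ldots$ without stopping. Lemmas~\ref{lem:nf}--\ref{lem:replace} control the effect of an application of the $\omega$-rule on such a term. It follows that $[A;X]$ and $[A;Y]$ are equal only when the two orbits meet (Lemma~\ref{lem:orbit}). We prove a version for $\Ho$ at the same time.

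With these terms we can identify a computable list of pairs, and nothing more than that list forces (Lemmas~\ref{lem:limit} and~\ref{lem:merge}). Lastly, each identification is made conditional on an auxiliary equation (Lemma~\ref{lem:cond}). In $\lo$ such equations can express any $\Pi^1_1$ condition.

\section{An extensional congruence}

In this section $T$ is either $\lo$ or $\Ho$. We write $\red_0$ and $=_0$ for $\beta\eta$-reduction and $\beta\eta$-conversion in the first case, and for their $\beta\eta\Omega$ counterparts in the second.

By a \emph{congruence} we mean an equivalence relation $\approx$ on $\Cb$ that contains $=_0$ and is compatible with application. It is \emph{extensional} if $P\approx Q$ holds whenever $PZ\approx QZ$ for all $Z\in\Cb$. We note that
\begin{equation}\label{eq:least}
\text{every extensional congruence contains the relation $=_T$ on $\Cb$.}
\end{equation}
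Indeed, relate two arbitrary terms when every substitution of combinators for their variables makes them congruent. The resulting equivalence relation contains $=_0$ and is compatible with application. By extensionality it is compatible with abstraction and closed under the $\omega$-rule. It therefore contains $T$.

\begin{lemma}\label{lem:nf}
Let $M,N\in\Cb$. If $N$ has a normal form and $M=_TN$, then $M=_{\beta\eta}N$.
\end{lemma}

\begin{proof}
By (F4) we have $T\subseteq\Ht^+$. Hence $T$ is consistent and $M$ has a normal form. By (F5) the $\beta\eta$-normal forms of $M$ and $N$ coincide.
\end{proof}

In particular, distinct numerals are distinct in $T$.

The next lemma recovers the components of an application by weak head steps alone, once enough arguments have been supplied. Call a combinator $N$ \emph{admissible} if $T=\lo$, or if $T=\Ho$ and $N\Is{k}$ is solvable for all $k$.

\begin{lemma}\label{lem:spine}
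Let $M\in\Cb$ and $M\red_0N\equiv N_0N_1\cdots N_r$, with $N$ admissible. Then for some $k$
\[
M\Is{k}\red_w M_0M_1\cdots M_r\,J_1\cdots J_k,
\]
where $M_i=_0N_i$ and $J_j=_0\I$ for all $i,j$.
\end{lemma}

\begin{proof}
If a term is written $HE_1\cdots E_s$ with $s\geqslant0$, we say that this occurrence of $H$ is on its \emph{spine}. Contracting a redex that is not on the spine leaves the length of the spine unchanged.

We first show that $L\red_\eta N_0\cdots N_r$ implies, for some $k$,
\begin{equation}\label{eq:eta}
L\Is{k}\red_\beta L_0\cdots L_r\,J_1\cdots J_k,
\qquad L_i\red_\eta N_i,\quad J_j\red_\eta\I .
\end{equation}
We argue by induction on the number $m$ of $\eta$-steps, for all lists $N_0,\ldots,N_r$ at once. If no contracted redex is on the spine, take $k=0$. Otherwise append an argument $\I$ throughout the reduction, and consider the first step on the spine. We have $L\,\I\equiv(\lambda x.B)E_1\cdots E_s$ with $s\geqslant1$. The earlier steps give $B\red_\eta Hx$, with $x$ not free in $H$, and $E_i\red_\eta E_i'$. The later steps give $HE'_1\cdots E'_s\red_\eta N_0\cdots N_r\,\I$. Therefore
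\[
L\,\I\to_\beta B[x:=E_1]\,E_2\cdots E_s\red_\eta N_0\cdots N_r\,\I
\]
with $m-1$ steps of $\eta$-reduction. The induction hypothesis for the list $N_0,\ldots,N_r,\I$ gives~\eqref{eq:eta}.

Now postpone the $\eta$-steps in $M\red_0N$, and apply \eqref{eq:eta} to that final part. We obtain a reduction without $\eta$-steps from $M\Is{k}$ to the right side $L^*$ of~\eqref{eq:eta}. If $T=\lo$, (F3) finishes the proof.

If $T=\Ho$, postpone the $\Omega$-steps, so that $M\Is{k}\red_\beta L'\red_\Omega L^*$. The term $L^*$ is solvable, since it $\eta$-reduces to $N\Is{k}$. An $\Omega$-step on the spine would produce a term of the form $\Omega E_1\cdots E_s$, and further $\Omega$-steps preserve that form. So no such step occurs, and $L'$ has components which $\Omega$-reduce to $L_0,\ldots,L_r,J_1,\ldots,J_k$. Apply (F3) to $M\Is{k}\red_\beta L'$.
\end{proof}

In the following lemma the congruence is not assumed to be extensional. For a term $D$ whose only possible free variable is $p$, we write $D[P]$ for $D[p:=P]$.

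\begin{lemma}\label{lem:replace}
Let $\approx$ be a congruence contained in $=_T$. Let $P$ and $Q$ be closed abstractions with $PZ\approx QZ$ for all $Z\in\Cb$. Suppose that $D[P]\red_0N_0\cdots N_r$ and that this reduct is admissible. Then there are $l\geqslant0$ and combinators $N_i'=_TN_i$ such that
\[
D[Q]\Is{l}\approx N_0'\cdots N_r'\Is{l}.
\]
\end{lemma}

\begin{proof}
Let $E$ have at most $p$ free, and let $E[P]\to_wM$. We claim that some $E'$, with at most $p$ free, satisfies $E'[P]\equiv M$ and $E'[Q]\approx E[Q]$.

Write $E\equiv E_0E_1\cdots E_s$, where $E_0$ is $p$ or an abstraction. As $P$ is an abstraction, $s\geqslant1$. If $E_0$ is an abstraction, contract the head redex of $E$ to get $E'$. If $E_0\equiv p$, then, because $E_1[Q]$ is closed,
\[
E[Q]\equiv Q\,E_1[Q]\cdots E_s[Q]\approx P\,E_1[Q]\cdots E_s[Q].
\]
In this case contract the head redex of $PE_1\cdots E_s$ to get $E'$. This proves the claim.

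Lemma~\ref{lem:spine} gives a reduction $D[P]\Is{l}\red_wM_0\cdots M_rJ_1\cdots J_l$. Applying the claim to each step, we find $E$ with
\[
E[P]\equiv M_0\cdots M_rJ_1\cdots J_l,\qquad E[Q]\approx D[Q]\Is{l}.
\]
Since $P$ is not an application, $E\equiv E_0\cdots E_{r+l}$, where the $E_i[P]$ are the displayed components. The $\omega$-rule gives $P=_TQ$, and so $E_i[Q]=_TE_i[P]$. Put $N_i'\equiv E_i[Q]$ for $i\leqslant r$. For $i>r$ we have $E_i[Q]=_T\I$, and hence $E_i[Q]=_0\I$ by Lemma~\ref{lem:nf}.
\end{proof}

We now define the terms that run through an orbit. Let $M^+$ stand for $M$ if $T=\lo$, and for $\tup M$ if $T=\Ho$. Put
\[
W\equiv\lambda txw.\,\bigl(w\,t\,(tx)\,w\bigr)^+,\qquad [A;B]\equiv WABW .
\]
In both cases $W$ is a $\beta\eta$-normal form, and
\begin{equation}\label{eq:step}
[A;B]\red_\beta[A;AB]^+ .
\end{equation}
If $T=\Ho$, then $[A;B]\Is{k}\red_\beta[A;A^kB]$, which is solvable by~\eqref{eq:step}. Thus $[A;B]$ is admissible for all $A,B\in\Cb$.

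We need a description of the reducts. Given $A,B\in\Cb$, a term is of \emph{stage $a$} if it has one of the three forms
\begin{equation}\label{eq:forms}
WA'B'W,\qquad
\bigl(\lambda xw.(wA'Gw)^+\bigr)B'W,\qquad
\bigl(\lambda w.(wA'B''w)^+\bigr)W .
\end{equation}
Here $A',B',B''$ are closed, $G$ has at most $x$ free, and
\[
A'=_0A,\qquad B'=_0A^aB,\qquad B''=_0A^{a+1}B,\qquad G=_0Ax .
\]
The forms are distinguished by the number of arguments of the head abstraction.

A step inside $A'$, $B'$, $B''$ or $G$ preserves form and stage. Outside these subterms there is no $\eta$-redex, and when $T=\Ho$ there is no unsolvable subterm. So the only other step is the contraction of the head redex. It leads from the first form to the second, from the second to the third, and from the third to $N^+$, with $N$ of the first form and of stage $a+1$. Consequently:
\begin{enumerate}[(R1)]
\item if $T=\lo$, each reduct of $[A;B]\Is{j}$ is $N\Is{j}$, with $N$ of some stage $a$;
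\item if $T=\Ho$, each reduct of $[A;B]$ is $\tup{\cdots\tup N\cdots}$, with $a$ pairs of brackets and $N$ of stage $a$, for some $a$.
\end{enumerate}
In either case a further reduction brings $N$ into the first form.

\begin{lemma}\label{lem:orbit}
Let $A,X,Y\in\Cb$.
\begin{enumerate}[(i)]
\item If $T=\lo$, then $[A;X]=_T[A;Y]$ if and only if $A^aX=_TA^bY$ for some $a,b$.
\item If $T=\Ho$, then $[A;X]=_T[A;Y]$ if and only if $A^aX=_TA^aY$ for some $a$.
\end{enumerate}
\end{lemma}

\begin{ex}\label{ex:1}
Let $A\equiv\lambda s.s(\lambda xy.\tup{y,x})$, which exchanges the components of a pair. In case (i) the term $[A;\tup{X,Y}]$ is an unordered pair: it forgets the order of $X$ and $Y$, and nothing else. In case (ii) the brackets count the steps, and the order is retained.
\end{ex}

\begin{proof}[Proof of Lemma~\ref{lem:orbit}]
The conditions are sufficient by~\eqref{eq:step}. To prove them necessary, fix $A$ and $X$. For $j\geqslant0$ define a set of combinators by
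\begin{align*}
S_j&=\{[A';B']\Is{j}: A'=_TA,\ B'=_TA^aX\text{ for some }a\}&&\text{if }T=\lo,\\
S_j&=\{[A';B']: A'=_TA,\ B'=_TA^jX\}&&\text{if }T=\Ho .
\end{align*}
All members of $S_j$ are admissible. Put
\[
O_m=\{M\in\Cb: M\Is{k}=_0N\text{ for some $k\geqslant 0$ and some }N\in S_{m+k}\}.
\]
This set contains $S_m$ and is closed under $=_0$. If $N\in S_j$, then $N\,\I$ is $\beta$-convertible to a member of $S_{j+1}$. Hence
\begin{equation}\label{eq:shift}
M\in O_m\iff M\,\I\in O_{m+1}.
\end{equation}
Moreover,
\begin{equation}\label{eq:reach}
M\in O_m\ \Longrightarrow\ M\Is{k}\red_0N\text{ for some $k$ and some }N\in S_{m+k}.
\end{equation}
For $\lo$ this follows from the Church--Rosser property and (R1). For $\Ho$ use (R2), and remove the $a$ pairs of brackets by supplying $a$ more arguments $\I$.

Define $M\approx N$ to mean that $M=_TN$ and that
\[
CM\in O_m\iff CN\in O_m\qquad\text{for all }C\in\Cb,\ m\geqslant0 .
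\]
This is an equivalence relation containing $=_0$. It is compatible with application, because $C(MZ)=_\beta(\lambda u.C(uZ))M$ and $C(ZM)=_\beta(C\circ Z)M$. So it is a congruence contained in $=_T$. Taking $C\equiv\I$ shows that each $O_m$ is closed under $\approx$.

We prove that $\approx$ is extensional. Suppose that $PZ\approx QZ$ for all $Z\in\Cb$. Then $P=_TQ$. After an $\eta$-expansion we may assume that $P$ and $Q$ are abstractions. Let $CP\in O_m$. By \eqref{eq:reach} there is a reduction $CP\Is{k}\red_0N\in S_{m+k}$. The components of $N$ are $W,A',B',W$, followed by copies of $\I$ if $T=\lo$.

Apply Lemma~\ref{lem:replace} to $D\equiv Cp\Is{k}$ and these components. The terms it gives in place of $W$ and $\I$ are $\beta\eta$-convertible to $W$ and $\I$, by Lemma~\ref{lem:nf}. Those it gives in place of $A'$ and $B'$ are equal to them in $T$. Thus
\[
CQ\Is{(k+l)}\approx N'\Is{l}\qquad\text{for some $l$ and some }N'\in S_{m+k}.
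\]
By \eqref{eq:shift} the right side belongs to $O_{m+k+l}$. So does the left side, and \eqref{eq:shift} gives $CQ\in O_m$. Exchanging $P$ and $Q$ gives the converse implication. Hence $P\approx Q$.

By \eqref{eq:least}, each $O_m$ is therefore closed under $=_T$. Now suppose that $[A;X]=_T[A;Y]$. Since $[A;X]\in O_0$, also $[A;Y]\in O_0$. So $[A;Y]\Is{k}=_0N$ for some $k$ and some $N\in S_k$.

If $T=\lo$, these two terms have a common reduct $[A^*;B^*]\Is{k}$. By (R1) for $N$, we have $B^*=_TA^aX$ for some $a$. By (R1) for $[A;Y]\Is{k}$, we have $B^*=_0A^bY$ for some $b$.

If $T=\Ho$, the terms $[A;A^kY]$ and $N$ have a common reduct consisting of $a$ pairs of brackets around some $[A^*;B^*]$. By (R2) for each of them, $A^{a+k}Y=_0B^*=_TA^{a+k}X$.
\end{proof}

The replacement of head occurrences in Lemma~\ref{lem:replace} is the device familiar from context lemmas~\cite{Mil77}. Earlier analyses of the $\omega$-rule, by induction on infinite proofs, are in \cite{BBKV78,IS06,IS09}. They also use terms that carry an argument forever, and they are the closest precedents for Lemma~\ref{lem:orbit}.

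\section{Prescribed identifications}

The first application of Lemma~\ref{lem:orbit} collects an infinite succession of maps into one combinator.

\begin{lemma}\label{lem:limit}
Let $T$ be $\lo$ or $\Ho$. Let $P_0,P_1,\ldots$ be a computable sequence of combinators, and put $G_0\equiv\I$ and $G_{a+1}\equiv P_a\circ G_a$. From an index of the sequence one can compute a combinator $G$ such that, for all $X,Y\in\Cb$:
\begin{enumerate}[(i)]
\item any theory that proves $G_aX=G_aY$ for some $a$ proves $GX=GY$;
\item if $GX=_TGY$, then $G_aX=_TG_aY$ for some $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\Pi$ from (F1), let $\mathrm{succ}$ be the successor on numerals, and put
\[
A\equiv\lambda s.s\,(\lambda nx.\tup{\mathrm{succ}\,n,\ \Pi nx}),\qquad
G\equiv\lambda x.[A;\tup{\num0,x}] .
\]
Then $A^a\tup{\num0,X}=_\beta\tup{\num a,G_aX}$, so (i) follows from~\eqref{eq:step}. If $GX=_TGY$, Lemma~\ref{lem:orbit} gives $\tup{\num a,G_aX}=_T\tup{\num b,G_bY}$ for some $a,b$. The first components force $a=b$, and the second components give (ii).
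\end{proof}

For the rest of this section, equality, kernels and the notation $[A;B]$ refer to $\lo$.

Combinators that identify prescribed arguments go back to Plotkin~\cite{Plo74} and Statman~\cite{Sta99}. The absorption of repeated entries used below was suggested by a term of Selinger~\cite{Sel03}. What we need in addition is that the $\omega$-rule causes no further identifications.

\begin{lemma}\label{lem:merge}
From an index of a computable sequence of pairs $(B_n,C_n)\in\Cb\times\Cb$ one can compute a combinator whose kernel is the least equivalence relation containing $=_{\lo}$ and all these pairs.
\end{lemma}

\begin{proof}
Consider first a single pair $(B,C)$. With a fixed point combinator, form a closed term $C^\infty$ such that $C^\infty=_\beta\tup{C,C^\infty}$. Put
\[
A\equiv\lambda s.\tup{B,s},\qquad P_{B,C}\equiv\lambda x.[A;\tup{x,C^\infty}] .
\]
By \eqref{eq:step},
\[
P_{B,C}\,C=[A;C^\infty]=[A;\tup{B,C^\infty}]=P_{B,C}\,B .
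\]
Conversely, let $P_{B,C}X=P_{B,C}Y$. By Lemma~\ref{lem:orbit}, $A^a\tup{X,C^\infty}=A^b\tup{Y,C^\infty}$ for some $a,b$. Taking components repeatedly shows that the sequences
\[
\underbrace{B,\ldots,B}_{a},X,C,C,\ldots
\qquad\text{and}\qquad
\underbrace{B,\ldots,B}_{b},Y,C,C,\ldots
\]
agree term by term. If $a=b$, then $X=Y$. If $a<b$, then $X=B$ and $Y=C$. If $a>b$, then $X=C$ and $Y=B$. So the kernel of $P_{B,C}$ unites the classes of $B$ and $C$ and leaves every other class as it is.

For the whole sequence, define recursively
\[
G_0\equiv\I,\qquad P_a\equiv P_{G_aB_a,\,G_aC_a},\qquad G_{a+1}\equiv P_a\circ G_a .
\]
The kernel of $G_{a+1}$ arises from that of $G_a$ by uniting the classes of $B_a$ and $C_a$. Lemma~\ref{lem:limit} gives a combinator whose kernel is the union of these kernels.
\end{proof}

\begin{lemma}\label{lem:cond}
Let $R$ be an equivalence relation on $\Cb$ containing $=_{\lo}$. Suppose that there is a computable sequence of quadruples of combinators $(X_n,Y_n,A_n,B_n)$ such that
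\begin{equation}\label{eq:cond}
R=\{(X_n,Y_n): A_n=_{\lo}B_n\}.
\end{equation}
Then $R$ is the kernel of a combinator.
\end{lemma}

\begin{proof}
Consider the undirected graph whose vertices are the $\lo$-classes of combinators and which has, for each $n$, the two edges
\[
\bigl(\tup{\num0,X_n},\ \tup{\num{n+1},A_n}\bigr),\qquad
\bigl(\tup{\num{n+1},B_n},\ \tup{\num0,Y_n}\bigr).
\]
By Lemma~\ref{lem:merge} there is a combinator $G$ whose kernel is connectedness in this graph. Put $F\equiv\lambda x.G\tup{\num0,x}$.

Pairs with different numerals as first components represent different vertices. So the vertices $\tup{\num{n+1},A_n}$ and $\tup{\num{n+1},B_n}$ meet no edges other than the two displayed. If $A_n=B_n$ they coincide, and the two edges join $\tup{\num0,X_n}$ to $\tup{\num0,Y_n}$. If $A_n\neq B_n$, each has degree one, and the two edges contribute no connection between vertices with first component $\num0$.

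Finally, $\tup{\num0,X}=\tup{\num0,Y}$ holds exactly when $X=Y$. So the kernel of $F$ is the equivalence relation generated by $=_{\lo}$ and the pairs in~\eqref{eq:cond}. This relation is $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
A kernel is an equivalence relation containing $=_{\lo}$, and it is $\Pi^1_1$ because $=_{\lo}$ is. Conversely, let $R$ satisfy (2), and let $(X_n,Y_n)$ be a computable enumeration of $\Cb\times\Cb$. By (F6) one can compute combinators $A_n,B_n$ such that $A_n=_{\lo}B_n$ if and only if $X_n\mathrel RY_n$. Now apply Lemma~\ref{lem:cond}.
\end{proof}

When $R$ is $\Sigma^0_2$, as it is in Corollary~\ref{cor:1}, the equations $A_n=B_n$ can be produced without (F6). Fix a computable enumeration $Z_0,Z_1,\ldots$ of $\Cb$. Given a Turing machine $e$, let the $n$th pair be $(Z_n,\I)$ if $e$ has not halted within $n$ steps, and $(\I,\I)$ otherwise. Let $H_e$ be the combinator that Lemma~\ref{lem:merge} gives for this sequence.

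If $e$ never halts, then $H_eZ=H_e\I$ for all $Z\in\Cb$, and the $\omega$-rule gives $H_e=\K(H_e\I)$. If $e$ halts, only finitely many of the infinitely many classes have been united, so $H_e$ is not constant. Thus
\[
H_e=_{\lo}\K(H_e\I)\iff e\text{ never halts}.
\]
For a $\Sigma^0_2$ relation $R$ one can compute machines $e(X,Y,m)$ such that $X\mathrel RY$ holds if and only if $e(X,Y,m)$ never halts for some $m$. Enumerating the triples $(X,Y,m)$ gives~\eqref{eq:cond}. In particular, the proof constructs the combinators of Corollary~\ref{cor:1} effectively from $n$.

\section{Further developments of Theorem~\ref{thm:1} and Corollary~\ref{cor:1}}

Theorem~\ref{thm:1} determines which properties a combinator with two values can test.

\begin{corollary}\label{cor:2}
Let $S$ be a nonempty proper subset of $\Cb$ that is closed under $=_{\lo}$. Then $S$ is hyperarithmetical if and only if, in $\lo$, some combinator takes one value on $S$ and one different value on $\Cb\setminus S$.
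\end{corollary}

\begin{proof}
The hyperarithmetical sets are the $\Delta^1_1$ sets. If $S$ is $\Delta^1_1$, so is the equivalence relation with classes $S$ and $\Cb\setminus S$, and Theorem~\ref{thm:1} applies. Conversely, each class of a kernel is $\Pi^1_1$, so both $S$ and its complement are $\Pi^1_1$.
\end{proof}

For instance, some combinator takes one value on all solvable combinators and another on all unsolvable ones. No combinator can send these two values to $\K$ and $\K\I$ respectively, by the fixed point argument of \cite[Corollary~3]{Boh68}.

We turn to $\Ho$. The combinators of Lemma~\ref{lem:merge} are unsolvable, so they become constant there. Their construction also depends on comparing two orbits after different numbers of steps, which the second version of $[A;B]$ does not allow (Example~\ref{ex:1}). Lemma~\ref{lem:limit} is still available, and it suffices.

\begin{theorem}\label{thm:2}
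For every $n\geqslant2$ there is a combinator that has exactly $n$ values in every theory $T$ with $\Ht\subseteq T\subseteq\Ho$.
\end{theorem}

As in Polonsky's construction~\cite{Pol12}, the argument is carried down an infinite B\"ohm tree and transformed on the way, until only finitely many possibilities remain. Put $r=n-1$ and
\[
\pi_0\equiv\Omega,\qquad \pi_i\equiv\lambda x_1\ldots x_r.x_i\quad(1\leqslant i\leqslant r).
\]
By Lemma~\ref{lem:nf} these $n$ terms are distinct in $\Ho$. The transformations come from the method of \cite[Lemma~1]{Boh68}: a long list of arguments turns a difference in the number of arguments into the selection of a different entry.

\begin{lemma}\label{lem:filter}
From $Y\in\Cb$ one can compute a combinator $\Delta_Y$ with the following properties.
\begin{enumerate}[(i)]
\item If $Y$ is unsolvable, then $\Delta_Y=_{\Ht}\Omega$.
\item If $Y$ is solvable, then $\Delta_Y\pi_i=_{\Ht}\pi_i$ for $0\leqslant i\leqslant r$, and $\Delta_YY=_{\Ht}\pi_i$ for some $i$.
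\end{enumerate}
\end{lemma}

\begin{proof}
For $k\geqslant1$ let $\Phi_k\equiv\lambda x.xA_1\cdots A_{r+2k}$, where
\[
A_i\equiv\lambda y_1\ldots y_k.\,y_k\pi_i\quad(1\leqslant i\leqslant r),\qquad
A_{r+k}\equiv\lambda uy_1\ldots y_k.\,u,
\]
and all the other $A_j$ are $\Omega$. The term $\Phi_k\pi_0$ is unsolvable. For $i\geqslant1$,
\[
\Phi_k\pi_i=_\beta A_iA_{r+1}\cdots A_{r+2k}
=_\beta A_{r+k}\,\pi_i\,A_{r+k+1}\cdots A_{r+2k}=_\beta\pi_i .
\]

Suppose that the head reduction of $Y$ ends in $\lambda x_1\ldots x_p.\,x_jM_1\cdots M_m$, and put $k=k(Y)=p+m+r+1$. Then, for suitable $M'_1,\ldots,M'_m$,
\[
\Phi_kY=_\beta A_jM_1'\cdots M_m'\,A_{p+1}\cdots A_{r+2k}.
\]
If $j>r$, then $A_j\equiv\Omega$ because $j\leqslant p<r+k$, and the term is unsolvable. Let $j\leqslant r$. The number $d=k+p-m$ satisfies $\max(p,r)<d\leqslant r+2k$, and the $k$th argument of $A_j$ is $A_d$. Hence
\[
\Phi_kY=_\beta A_d\,\pi_j\,A_{d+1}\cdots A_{r+2k}.
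\]
This reduces to $\pi_j$ if $p-m=r$. Otherwise $A_d\equiv\Omega$ and it is unsolvable.

By (F1), choose $\Phi$ with $\Phi\,\num k=_\beta\Phi_k$ for $k\geqslant1$, and choose $\kappa$ defining the partial function that sends the code of $Y$ to $k(Y)$. If $y$ is the code of $Y$, put
\[
\Delta_Y\equiv\kappa\,\num y\;\I\,\bigl(\Phi(\kappa\,\num y)\bigr).
\]
This is unsolvable when $Y$ is. Otherwise it converts to $\Phi_{k(Y)}$, since $\num k\,\I\,M=_\beta M$.
\end{proof}

\begin{ex}\label{ex:2}
Let $r=1$ and $Y\equiv\K$, so that $\pi_1\equiv\I$ and $k=4$. Then
\begin{align*}
\Phi_4\,\I&=_\beta A_1A_2\cdots A_9=_\beta A_5\,\I\,A_6\cdots A_9=_\beta\I,\\
\Phi_4\,\K&=_\beta A_1A_3\cdots A_9=_\beta A_6\,\I\,A_7\cdots A_9=_{\Ht}\Omega .
\end{align*}
\end{ex}

We cannot decide whether $Y$ is solvable, and so whether $\Delta_Y$ is safe to apply. We therefore follow both possibilities, with the usual tree of guesses from computability theory.

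\begin{proof}[Proof of Theorem~\ref{thm:2}]
For binary words $\sigma$ and $b\in\{0,1\}$, define combinators by recursion on length:
\[
V_\varepsilon\equiv\I,\qquad Y_\sigma\equiv V_\sigma Z_{|\sigma|},\qquad
V_{\sigma b}\equiv E_{\sigma b}\circ V_\sigma .
\]
Here $\sigma b$ is called \emph{refuted} if it has a prefix $\rho0$, possibly the whole word, such that the head reduction of $Y_\rho$ ends within $|\sigma|$ steps, and
\[
E_{\sigma b}\equiv
\begin{cases}
\Omega&\text{if $\sigma b$ is refuted},\\
\I&\text{if $\sigma b$ is not refuted and $b=0$},\\
\Delta_{Y_\sigma}&\text{if $\sigma b$ is not refuted and $b=1$}.
\end{cases}
\]
These terms are computable from their indices. In every case $E_{\sigma b}\,\Omega=_{\Ht}\Omega$.

Define the correct guesses by $\tau_0=\varepsilon$, with $\tau_{e+1}=\tau_e1$ if $Y_{\tau_e}$ is solvable and $\tau_{e+1}=\tau_e0$ otherwise. None of these words is refuted. By Lemma~\ref{lem:filter},
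\begin{equation}\label{eq:true}
V_{\tau_e}\pi_i=_{\Ht}\pi_i\qquad(e\geqslant0,\ 0\leqslant i\leqslant r).
\end{equation}

Let $X\in\Cb$, say $X\equiv Z_e$. We have $V_{\tau_{e+1}}X=_\beta E_{\tau_{e+1}}Y_{\tau_e}$, and this equals some $\pi_i$ in $\Ht$: use Lemma~\ref{lem:filter} if $Y_{\tau_e}$ is solvable, and take $i=0$ otherwise. Choose $a>e$ so large that every solvable term among $Y_{\tau_0},\ldots,Y_{\tau_e}$ finishes its head reduction within $a-1$ steps. We claim that
\begin{equation}\label{eq:level}
V_\sigma X=_{\Ht}V_\sigma\pi_i\qquad\text{for every $\sigma$ of length $a$}.
\end{equation}

If $\sigma$ extends $\tau_{e+1}$, the claim follows from $V_{\tau_{e+1}}X=_{\Ht}\pi_i=_{\Ht}V_{\tau_{e+1}}\pi_i$. Otherwise $\sigma$ has a prefix $\tau_jb\neq\tau_{j+1}$ with $j\leqslant e$. If $b=1$, then $Y_{\tau_j}$ is unsolvable, so $E_{\tau_j1}=_{\Ht}\Omega$. As the later maps preserve $\Omega$, both sides of \eqref{eq:level} equal $\Omega$. If $b=0$, then $Y_{\tau_j}$ is solvable, so $\sigma$ is refuted by the choice of $a$. Again both sides equal $\Omega$. This proves~\eqref{eq:level}.

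Let $L_a(X)$ be the tuple of the $2^a$ terms $V_\sigma X$ with $|\sigma|=a$, in lexicographic order. Put $P_0\equiv\lambda x.\tup x$ and
\[
P_{a+1}\equiv\lambda s.\,s\,\bigl(\lambda(y_\sigma)_{|\sigma|=a}.\,
\tup{E_{\sigma b}\,y_\sigma}_{|\sigma|=a,\ b\in\{0,1\}}\bigr),
\]
with the variables and the components again in lexicographic order. In the notation of Lemma~\ref{lem:limit}, $G_{a+1}X=_\beta L_a(X)$. Let $F$ be the combinator that this lemma gives for $\Ho$.

By \eqref{eq:level} and Lemma~\ref{lem:limit}(i), every $FX$ is equal in $\Ht$ to one of $F\pi_0,\ldots,F\pi_r$. Suppose that $F\pi_i=_{\Ho}F\pi_j$. By Lemma~\ref{lem:limit}(ii), $G_a\pi_i=_{\Ho}G_a\pi_j$ for some $a$. Applying $P_a$ gives $L_a(\pi_i)=_{\Ho}L_a(\pi_j)$. Taking the component $\tau_a$ and using \eqref{eq:true}, we get $\pi_i=_{\Ho}\pi_j$, so $i=j$.

Thus $F$ has at most $n$ values in any theory containing $\Ht$, and at least $n$ in any theory contained in $\Ho$.
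\end{proof}

\begin{corollary}\label{cor:3}
Among the theories
\[
\lambda,\quad\lambda\eta,\quad\lo,\quad\Ht,\quad\Ht\eta,\quad\Ho,\quad
\Bt,\quad\Bt\eta,\quad\Bt\omega,\quad\Ht^*,
\]
the range property fails exactly for $\lo$, $\Ht$, $\Ht\eta$ and $\Ho$. In each of these four, every positive integer is the number of values of some combinator.
\end{corollary}

\begin{proof}
The first two theories in the list are recursively enumerable, and the last four lie between $\Bt$ and $\Ht^*$. They have the range property by the results recalled in the introduction. For $\Ht$ the failure is Polonsky's theorem. The remaining cases follow from Corollary~\ref{cor:1} and Theorem~\ref{thm:2}, and $\K\I$ has one value in every theory.
\end{proof}

\end{document}
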